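\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Der}{{\rm Der}}

\begin{document}
\title[Linear bounds in Hall's stability theorem]{Linear bounds in Hall's stability theorem for torsion-free groups and for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F28, 20F14; Secondary 20E15, 20F18}

\begin{abstract}
A classical theorem of P. Hall says that the stability group of a chain of subgroups of length $m$ is nilpotent of class at most $m(m-1)/2$. The best possible bound is not known. We determine it for torsion-free groups, where it is exactly $2m-3$. For solvable groups of derived length $d$ we prove the bound $(10d+2)(m-1)$, so that the growth in $m$ is again linear. For arbitrary groups we show that the $(2m-2)$-th term of the descending central series of the stability group has exponent bounded in terms of $m$, and that this fails for the preceding term. Whether the class itself has a linear bound for all groups remains open.
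\end{abstract}
\maketitle

\section{Introduction}
In 1953, L. Kaloujnine \cite{Ka} studied the automorphisms of a group $G$ which act trivially on the steps of a finite chain of subgroups
\begin{equation}
\label{eq:chain}
G=G_0\geq G_1\geq\cdots\geq G_m=1.
\end{equation}
For a full flag in a finite-dimensional vector space, the linear automorphisms of this kind form a group of unipotent triangular matrices.

\begin{defn}
A group $A$ acting on $G$ {\it stabilizes} the chain \eqref{eq:chain} if $g^{-1}g^a\in G_i$ for all $a\in A$, all $g\in G_{i-1}$ and $1\leq i\leq m$. The {\it stability group} of the chain is the largest subgroup of $\Aut(G)$ which stabilizes it. We call $m$ the {\it length} of the chain.
\end{defn}

If every $G_i$ is normal in $G$, then the stability group is nilpotent of class at most $m-1$, just as for matrices. For arbitrary chains Kaloujnine proved that it is solvable. In 1958, P. Hall \cite[Theorem 1]{Ha} proved that it is always nilpotent, of class at most $m(m-1)/2$. (See also \cite[Section 3]{Ha2}.) He also gave an example of class $3$ with $m=3$, so the bound $m-1$ does not survive without normality. This left a gap between a linear and a quadratic function.

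\begin{prob}
\label{prob:Hall}
What is the largest class of the stability group of a chain of length $m$? In particular, does it grow quadratically with $m$?
\end{prob}

The problem was taken up again by T. C. Hurley \cite{Hu}. For the related theory of infinite series in vector spaces, see \cite{CP,We}. As far as we know, no bound of less than quadratic order has been available for arbitrary chains, even when $G$ is torsion-free or is solvable of a given derived length.

Our main results are Theorems~\ref{thm:exponent}, \ref{thm:solvable} and \ref{thm:examples}. Throughout we assume $m\geq 2$. Theorem~\ref{thm:exponent} concerns an arbitrary group $G$. It says that if $A$ is the stability group of \eqref{eq:chain}, then $\gamma_{2m-2}(A)$ has exponent bounded in terms of $m$, and is trivial when $G$ is torsion-free. The examples in Theorem~\ref{thm:examples} show that $2m-2$ cannot be lowered. This settles Problem~\ref{prob:Hall} for torsion-free groups: {\it the largest class is exactly $2m-3$}. The same value is obtained for finite $p$-groups, for all but finitely many primes $p$ depending on $m$.

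Theorem~\ref{thm:solvable} allows any torsion. It says that if the nilpotent subgroups of $G$ have derived length at most $d$, then {\it the class of $A$ is at most $(10d+2)(m-1)$}. Together with the examples, this settles the question of growth for solvable groups of each derived length $d\geq 3$. It also applies to linear groups, and it gives a bound of order $m\log\log|G|$ for finite groups (Corollary~\ref{cor:families}).

We do not solve Problem~\ref{prob:Hall} for the class of all groups. Remark~\ref{rmk:open} describes the case which is left.

In Section 2 we collect some facts on unipotent modules. Section 3 contains the main new ingredient, a linear bound for the unipotent length of the module of derivations of a solvable group. In Section 4 we reduce Problem~\ref{prob:Hall} to the comparison of two actions on a finitely generated nilpotent group. We apply this reduction to torsion-free groups in Section 5, and to solvable groups in Section 6. In Section 7 we construct the examples from two commuting unipotent operators. We have not been able to consult \cite{Hu}, and we claim no priority for the lower bound which these examples give.

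\section{Some results on unipotent modules}
\label{sec:modules}

Groups act on the right. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. For subgroups $H$ and $K$ of a group, we set
\[
[H,{}_0K]=H,\qquad [H,{}_{i+1}K]=[[H,{}_iK],K].
\]
Recall that $[H,K]$ is normal in $\langle H,K\rangle$. The descending central series of $A$ is $\gamma_i(A)=[A,{}_{i-1}A]$. The subgroup $\gamma_i(A)$ is generated by the commutators $[a_1,\ldots,a_i]$ with $a_1,\ldots,a_i\in A$, which we call the commutators of {\it weight} $i$. When $A$ acts on $G$, we compute commutators in $G\rtimes A$.

Let $I$ be the augmentation ideal of $\Z[A]$.

\begin{defn}
An $A$-module $V$ has {\it length at most $n$} if $VI^n=0$.
\end{defn}

Thus length always means unipotent length, and $V$ need not be finitely generated. If $A$ acts on a group $T$ and $[T,{}_nA]=1$, then every $A$-invariant abelian section of $T$ has length at most $n$.

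For $A$-modules $V$ and $W$, the group $\Hom(V,W)$ of additive maps is an $A$-module via $f^a(v)=f(va^{-1})a$. The following facts are standard.

\begin{lem}
\label{lem:length}
Let $V$ and $W$ be $A$-modules of lengths at most $r$ and $s$ respectively, where $r,s\geq 1$.
\begin{enumerate}
\item[(a)] Every subquotient of $V$ has length at most $r$, and every extension of $V$ by $W$ has length at most $r+s$.
\item[(b)] The group $\gamma_r(A)$ acts trivially on $V$.
\item[(c)] The module $\Hom(V,W)$ has length at most $r+s-1$.
\item[(d)] Let $\varphi\colon\gamma_k(A)\to V$ be a homomorphism such that $\varphi(c^a)=\varphi(c)a$ for all $c\in\gamma_k(A)$ and $a\in A$. Then $\varphi$ vanishes on $\gamma_{k+r}(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This is clear.

(b) The identity
\[
[a,b]-1=a^{-1}b^{-1}\big((a-1)(b-1)-(b-1)(a-1)\big)
\]
gives $\gamma_r(A)\subseteq 1+I^r$ by induction on $r$.

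(c) Put $I^j=\Z[A]$ for $j\leq 0$. For $k\in\Z$, let
\[
F_k=\{f\in\Hom(V,W)\mid f(VI^j)\subseteq WI^{j+k}\text{ for all }j\geq 0\}.
\]
Then $F_{1-r}=\Hom(V,W)$ and $F_s=0$. From
\[
(f^a-f)(v)=f\big(v(a^{-1}-1)\big)a+f(v)(a-1)
\]
we get $F_kI\subseteq F_{k+1}$, and the claim follows.

(d) We have $\varphi([c,a])=\varphi(c)(a-1)$. Hence $\varphi(\gamma_{k+j}(A))\subseteq VI^j$ for all $j\geq 0$.
\end{proof}

We shall use the Mal'cev correspondence in the following form (see \cite{Mal}, \cite[Chapter 10]{Kh}, and \cite[Chapter I]{HMR} for exactness). There is a functor $T\mapsto L(T)$ from finitely generated nilpotent groups to nilpotent Lie algebras over $\Q$ which preserves short exact sequences. There is also a natural map $\log\colon T\to L(T)$, which is injective when $T$ is torsion-free.

\begin{lem}
\label{lem:Malcev}
Let $A$ act on a finitely generated torsion-free nilpotent group $T$, and assume that $[T,{}_nA]=1$ with $n\geq 1$. Then $\gamma_n(A)$ acts trivially on $T$.
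\end{lem}
\begin{proof}
Let $T_j=[T,{}_jA]$. Then $T_{j+1}$ is normal in $T_j$, and $A$ acts trivially on $T_j/T_{j+1}$. By exactness we obtain a chain of $A$-invariant subspaces
\[
L(T)=L(T_0)\supseteq L(T_1)\supseteq\cdots\supseteq L(T_n)=0,
\]
and $A$ acts trivially on its factors $L(T_j/T_{j+1})$. So $L(T)$ has length at most $n$. By Lemma~\ref{lem:length}~(b), $\gamma_n(A)$ acts trivially on $L(T)$, and hence on $T$.
\end{proof}

\section{Derivations of solvable groups}
\label{sec:derivations}

Let $A$ act on a group $T$, and let $M$ be a $(T\rtimes A)$-module. A {\it derivation} is a map $\partial\colon T\to M$ such that
\[
\partial(gh)=\partial(g)h+\partial(h)\quad\text{for all } g,h\in T.
\]
The derivations form an $A$-module $\Der(T,M)$, with $\partial^a(g)=\partial(g^{a^{-1}})a$. All lengths in this section refer to the action of $A$. We make no assumption on the action of $T$ on $M$. In particular $T$ need not preserve the subgroups $MI^j$, and this is the source of the difficulty in Problem~\ref{prob:Hall}.

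The proof of the next lemma starts from the familiar identity which shows that central elements act trivially on the first cohomology group (Sah's lemma).

\begin{lem}
\label{lem:abelian}
Let $A$ act on an abelian group $\Gamma$, and let $M$ be a $(\Gamma\rtimes A)$-module. If $\Gamma$ and $M$ have length at most $n$, where $n\geq 1$, then $\Der(\Gamma,M)$ has length at most $5n-3$.
\end{lem}
\begin{proof}
Let $\Delta$ be the augmentation ideal of $\Z[\Gamma]$. We extend each derivation $\partial$ linearly to $\Z[\Gamma]$. For $g,h\in\Gamma$ we have
\[
\partial\big((g-1)(h-1)\big)=\partial(gh)-\partial(g)-\partial(h)=\partial(g-1)\,(h-1).
\]
So $\partial(xy)=\partial(x)y$ for all $x,y\in\Delta$. Since $\Z[\Gamma]$ is commutative, it follows that
\begin{equation}
\label{eq:symmetry}
\partial(x)y=\partial(y)x\quad\text{for all } x,y\in\Delta.
\end{equation}

The action of $\Gamma$ on $M$ gives a homomorphism of $A$-modules $\Delta\to\Hom(M,M)$. Let $E$ be its image. By Lemma~\ref{lem:length}~(c), $E$ has length at most $2n-1$.

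Suppose that $x\in\Delta$ acts as zero on $M$. Then \eqref{eq:symmetry} gives $\partial(x)\Delta=0$, which means that $\partial(x)$ lies in the submodule $M^\Gamma$ of fixed points. Therefore $\partial$ induces an additive map $\bar\partial\colon E\to M/M^\Gamma$. The assignment $\partial\mapsto\bar\partial$ is a homomorphism of $A$-modules. Its kernel consists of the derivations with values in $M^\Gamma$, and these are the homomorphisms $\Gamma\to M^\Gamma$. We obtain an exact sequence of $A$-modules
\[
0\to\Hom(\Gamma,M^\Gamma)\to\Der(\Gamma,M)\to\Hom(E,M/M^\Gamma).
\]
By Lemma~\ref{lem:length}~(c), the outer terms have lengths at most $2n-1$ and $3n-2$. Lemma~\ref{lem:length}~(a) completes the proof.
\end{proof}

\begin{prop}
\label{prop:derivations}
Let $A$ act on a solvable group $T$ of derived length at most $d$, and let $M$ be a $(T\rtimes A)$-module. Assume that $M$ and the factors of the derived series of $T$ have length at most $n$, where $n\geq 1$. Then $\Der(T,M)$ has length at most $d(5n-3)$.
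\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $\Gamma$ be the $(d-1)$-th derived subgroup of $T$. It is abelian and normal in $T\rtimes A$.

Let $\partial$ be a derivation which vanishes on $\Gamma$. For $g\in T$ and $h\in\Gamma$ we have $\partial(hg)=\partial(g)$, so $\partial$ is constant on the cosets of $\Gamma$. Then $\partial(g)=\partial(gh)=\partial(g)h$, so $\partial$ takes its values in $M^\Gamma$. Thus restriction to $\Gamma$ gives an exact sequence of $A$-modules
\[
0\to\Der(T/\Gamma,M^\Gamma)\to\Der(T,M)\to\Der(\Gamma,M).
\]
The first term has length at most $(d-1)(5n-3)$ by induction. The last term has length at most $5n-3$ by Lemma~\ref{lem:abelian}.
\end{proof}

We can now prove a substitute for Lemma~\ref{lem:Malcev} which allows torsion.

\begin{prop}
\label{prop:nilpotent}
Let $A$ act on a nilpotent group $T$ of derived length at most $d$, and assume that $[T,{}_nA]=1$, where $n,d\geq 1$. Put $\ell=d(5n-3)$. Then $\gamma_{n+2\ell}(A)$ acts trivially on $T$.
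\end{prop}
\begin{proof}
Let $X=T\rtimes A$, $D=\gamma_n(A)$ and $H=[T,D]$. Then $H$ is normal in $X$.

Consider an abelian section $V=K/K_1$ of $T$, with $K$ and $K_1$ normal in $X$. It has length at most $n$, so $D$ acts trivially on it by Lemma~\ref{lem:length}~(b). The kernel of the action of $X$ on $V$ is a normal subgroup containing $D$. Hence it contains $H$.

We apply this to the abelian section $V=\gamma_2(H)/\gamma_4(H)$, and we get $\gamma_3(H)=\gamma_4(H)$. As $H$ is nilpotent, $\gamma_3(H)=1$. So
\[
M_1=H/\gamma_2(H)\quad\text{and}\quad M_2=\gamma_2(H)
\]
are both abelian. They are $X$-modules of length at most $n$, on which $D$ acts trivially. By Proposition~\ref{prop:derivations}, $\Der(T,M_1)$ and $\Der(T,M_2)$ have length at most $\ell$.

For $g,h\in T$, $c,c'\in D$ and $a\in A$, we have
\begin{equation}
\label{eq:commutators}
[gh,c]=[g,c]^h[h,c],\qquad [g,cc']=[g,c'][g,c]^{c'},\qquad [g,c^a]=[g^{a^{-1}},c]^a.
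\end{equation}
For $c\in D$, let $\partial_c(g)$ be the image of $[g,c]$ in $M_1$. The three identities \eqref{eq:commutators} say that $\partial_c$ is a derivation, that $c\mapsto\partial_c$ is a homomorphism $D\to\Der(T,M_1)$, and that this homomorphism is $A$-equivariant. By Lemma~\ref{lem:length}~(d), it vanishes on $\gamma_{n+\ell}(A)$. In other words,
\[
[T,\gamma_{n+\ell}(A)]\leq M_2.
\]
Now the same identities show that $c\mapsto(g\mapsto[g,c])$ is an $A$-equivariant homomorphism $\gamma_{n+\ell}(A)\to\Der(T,M_2)$. By Lemma~\ref{lem:length}~(d) again, it vanishes on $\gamma_{n+2\ell}(A)$.
\end{proof}

\section{Comparison between two conjugate actions}
\label{sec:comparison}

An automorphism $c$ of $G$ fixes an element $g$ if and only if $c=c^g$ in $G\rtimes\Aut(G)$. We therefore compare a group of automorphisms with one of its conjugates.

Besides Hall's theorem, we need the following theorem of R. Baer: in any group, the subgroup generated by two finitely generated nilpotent subnormal subgroups is nilpotent. (See \cite{Ba} or \cite[Section 12.2]{Ro}.)

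\begin{lem}
\label{lem:join}
Let $B$ be a finitely generated subgroup of the stability group of \eqref{eq:chain}, let $g\in G$, and put $n=m-1$. In $G\rtimes B$, let
\[
Y=\langle B,B^g\rangle\quad\text{and}\quad T=Y\cap G.
\]
Then the following statements hold.
\begin{enumerate}
\item[(a)] The groups $Y$ and $T$ are finitely generated and nilpotent, and $T$ is normal in $Y$.
\item[(b)] We have $T\leq[G,B]$, and $b^{-1}b^g\in T$ for all $b\in B$.
\item[(c)] We have $[T,{}_nB]=[T,{}_nB^g]=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N_j=[G,{}_jB]$. Then $N_j\leq G_j$, so $N_m=1$. The subgroup $N_{j+1}$ is normal in $N_jB$, and $B$ commutes with $N_j$ modulo $N_{j+1}$. Hence $N_{j+1}B$ is normal in $N_jB$. So $B$ is subnormal in $G\rtimes B$, and so is $B^g$.

By Hall's theorem $B$ is nilpotent, and then $Y$ is nilpotent by Baer's theorem. Subgroups of finitely generated nilpotent groups are finitely generated. This proves (a).

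The normal subgroup $N_1B$ of $G\rtimes B$ contains $Y$, so $T\leq N_1B\cap G=N_1$. Also $b^{-1}b^g=[b,g]$ lies in both $Y$ and $G$. This proves (b).

Finally $[N_1,{}_nB]=N_m=1$. Since $N_1^g=N_1$, we also have $[N_1,{}_nB^g]=1$. This proves (c).
\end{proof}

The next lemma is a variant of the inductive step in Hall's proof. Hall takes such a step for every term of the chain, which produces the sum $1+2+\cdots+(m-1)$. We shall take it only once.

\begin{lem}
\label{lem:two}
Let $T$ be a normal subgroup of a group $Y$, and let $\alpha,\beta\colon B\to Y$ be homomorphisms which agree modulo $T$. Assume that $[T,{}_n\alpha(B)]=1$, and that both $\alpha(\gamma_r(B))$ and $\beta(\gamma_r(B))$ centralize $T$. Then $\alpha$ and $\beta$ agree on $\gamma_{r+n}(B)$.
\end{lem}
\begin{proof}
For $c\in\gamma_r(B)$, the element $\delta(c)=\alpha(c)^{-1}\beta(c)$ lies in the center $Z(T)$. For $c,c'\in\gamma_r(B)$ we have
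\[
\delta(cc')=\delta(c)^{\alpha(c')}\delta(c')=\delta(c)\delta(c').
\]
Let $b\in B$. The elements $\alpha(b)$ and $\beta(b)$ differ by an element of $T$, so they induce the same automorphism of the normal subgroup $C_Y(T)$. Since $\beta(c)\in C_Y(T)$, we obtain
\[
\delta(c^b)=\big(\alpha(c)^{\alpha(b)}\big)^{-1}\beta(c)^{\beta(b)}=\big(\alpha(c)^{\alpha(b)}\big)^{-1}\beta(c)^{\alpha(b)}=\delta(c)^{\alpha(b)}.
\]
Thus $\delta\colon\gamma_r(B)\to Z(T)$ is an equivariant homomorphism, where $B$ acts on $Z(T)$ through $\alpha$. This module has length at most $n$, and Lemma~\ref{lem:length}~(d) applies.
\end{proof}

\section{Stability groups up to torsion}
\label{sec:torsion}

\begin{prop}
\label{prop:torsion}
Let $A$ be the stability group of \eqref{eq:chain}, let $g\in G$, and let $c\in\gamma_{2m-2}(A)$. Then $[g,c]$ has finite order, and $[g,c^k]=1$ for some integer $k\geq 1$.
\end{prop}
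\begin{proof}
Put $n=m-1$. Choose a finitely generated subgroup $B\leq A$ with $c\in\gamma_{2n}(B)$, and let $Y$ and $T$ be as in Lemma~\ref{lem:join}. The torsion subgroup $F$ of $T$ is finite and normal in $Y$. Define $\alpha,\beta\colon B\to Y/F$ by
\[
\alpha(b)=bF,\qquad\beta(b)=b^gF.
\]
By Lemmas~\ref{lem:join} and~\ref{lem:Malcev}, both $\alpha(\gamma_n(B))$ and $\beta(\gamma_n(B))$ centralize $T/F$. By Lemma~\ref{lem:two} with $r=n$, the maps $\alpha$ and $\beta$ agree on $\gamma_{2n}(B)$.

It follows that $[g,c^i]\in F$ for every integer $i$. In particular $[g,c]$ has finite order. Moreover the orbit of $g$ under $\langle c\rangle$ lies in the finite set $gF$, so some positive power of $c$ fixes $g$.
\end{proof}

\begin{thm}
\label{thm:exponent}
For every $m\geq 2$ there is an integer $e(m)\geq 1$ with the following properties. Let $A$ be the stability group of a chain of length $m$ in an arbitrary group $G$.
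\begin{enumerate}
\item[(a)] The exponent of $\gamma_{2m-2}(A)$ divides $e(m)$.
\item[(b)] If $[G,A]$ has no element of prime order dividing $e(m)$, then $A$ has class at most $2m-3$. In particular this holds when $G$ is torsion-free.
\end{enumerate}
\end{thm}
\begin{proof}
We claim that there is an integer $e_0\geq 1$, depending only on $m$, such that
\begin{equation}
\label{eq:uniform}
[g,c]^{e_0}=1\quad\text{and}\quad[g,c^{e_0}]=1
\end{equation}
for all $G$ and $A$ as in the theorem, all $g\in G$, and all commutators $c$ of weight $2m-2$ in $A$.

Suppose not. Then for each $i\geq 1$ we can choose a group $G(i)$ with a chain of length $m$ and stability group $A(i)$, together with $g_i$ and $c_i$ for which \eqref{eq:uniform} fails when $e_0=i!$. The Cartesian product $\prod_iA(i)$ acts faithfully on $\prod_iG(i)$. It stabilizes the product of the chains, which again has length $m$. The element $c=(c_i)$ is a commutator of weight $2m-2$ in $\prod_i A(i)$. Let $g=(g_i)$. By Proposition~\ref{prop:torsion}, there is an integer $k\geq 1$ with $[g,c]^k=1$ and $[g,c^k]=1$. Since $k$ divides $k!$, the $k$-th coordinate gives a contradiction. This proves the claim.

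Put $h=m(m-1)/2$ and $e(m)=e_0^h$.

(a) By the second equality in \eqref{eq:uniform}, the group $\gamma_{2m-2}(A)$ is generated by elements of order dividing $e_0$. Hence its abelianization, and therefore each factor of its descending central series, has exponent dividing $e_0$. By Hall's theorem at most $h$ of these factors are non-trivial.

(b) Under this hypothesis, the first equality in \eqref{eq:uniform} gives $[g,c]=1$ for all $g\in G$. So every commutator of weight $2m-2$ in $A$ is trivial.
\end{proof}

\section{Stability groups of chains in solvable groups}
\label{sec:solvable}

\begin{thm}
\label{thm:solvable}
Let $A$ be the stability group of a chain of length $m\geq 2$ in a group $G$. Assume that every finitely generated nilpotent subgroup of $[G,A]$ has derived length at most $d$, where $d\geq 1$. Then $A$ has class at most
\[
(10d+2)(m-1).
\]
\end{thm}
\begin{proof}
Put $n=m-1$ and $r=n+2d(5n-3)$. Let $c\in\gamma_{r+n}(A)$ and $g\in G$. Choose a finitely generated subgroup $B\leq A$ with $c\in\gamma_{r+n}(B)$, and let $Y$ and $T$ be as in Lemma~\ref{lem:join}. Then $T$ is a finitely generated nilpotent subgroup of $[G,A]$, so its derived length is at most $d$.

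We apply Proposition~\ref{prop:nilpotent} to the actions of $B$ and of $B^g$ on $T$. It shows that $\gamma_r(B)$ and $\gamma_r(B)^g$ centralize $T$. By Lemma~\ref{lem:two}, with $\alpha(b)=b$ and $\beta(b)=b^g$, we get $c=c^g$. So $c$ fixes $g$.

Since $g$ was arbitrary, $\gamma_{r+n}(A)=1$. Finally $r+n=(10d+2)n-6d$.
\end{proof}

\begin{cor}
\label{cor:families}
Let $A$ be the stability group of a chain of length $m\geq 2$ in a non-trivial group $G$.
\begin{enumerate}
\item[(a)] If $G$ is solvable of derived length $d$, then $A$ has class at most $(10d+2)(m-1)$.
\item[(b)] If $G$ is nilpotent of class $k$, then $A$ has class at most $(10\log_2k+12)(m-1)$.
\item[(c)] If $G$ is finite, then $A$ has class at most $(10\log_2\log_2|G|+12)(m-1)$.
\item[(d)] If $G$ is linear of degree $r$ over a field, then $A$ has class at most $C(r)m$, where $C(r)$ depends only on $r$.
\end{enumerate}
\end{cor}
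\begin{proof}
Part (a) is immediate. A nilpotent group of class at most $k$ has derived length at most $1+\log_2k$, which gives (b). It also gives (c), because a nilpotent subgroup of a finite group $G$ has class at most $\log_2|G|$. For (d) we use the theorem of Zassenhaus \cite{Za} that the derived length of a solvable linear group of degree $r$ is bounded in terms of $r$.
\end{proof}

Hall's theorem is often used as a statement about two subgroups of a group. Our results take the following form in that setting.

\begin{cor}
Let $H$ and $K$ be subgroups of a group such that $[H,{}_mK]=1$, where $m\geq 2$.
\begin{enumerate}
\item[(a)] If $[H,K]$ is torsion-free, then $[H,\gamma_{2m-2}(K)]=1$.
\item[(b)] If $[H,K]$ is solvable of derived length at most $d$, where $d\geq 1$, then $[H,\gamma_k(K)]=1$ for all $k>(10d+2)(m-1)$.
\end{enumerate}
\end{cor}
\begin{proof}
The group $K$ normalizes $G=H[H,K]$, and it stabilizes the chain
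\[
G\geq[H,K]\geq[H,{}_2K]\geq\cdots\geq[H,{}_mK]=1.
\]
The stability group $A$ of this chain contains the image of $K$ and satisfies $[G,A]\leq[H,K]$. Now apply Theorems~\ref{thm:exponent} and~\ref{thm:solvable}.
\end{proof}

\section{Examples of class $2m-3$}
\label{sec:examples}

Let $n=m-1\geq 1$. Let $\Lambda$ be $\Z$ or $\F_p$, and let $R=\Lambda[s,t]$ be the polynomial ring in two variables. On the free $R$-module with basis $u,v$ we define a $\Lambda$-linear form $f$ by
\[
f(s^it^ju)=\begin{cases}1&\text{if } i+j=2n-2\text{ and } i\geq n-1,\\ 0&\text{otherwise,}\end{cases}
\]
and
\[
f(s^it^jv)=\begin{cases}1&\text{if } i+j=2n-2\text{ and } i\geq n,\\ 0&\text{otherwise.}\end{cases}
\]
Let $W$ be the quotient of this free module by the submodule $\{w\mid f(Rw)=0\}$. Then $f$ is defined on $W$. Every monomial of degree greater than $2n-2$ annihilates $W$. So $W$ is finitely generated over $\Lambda$, and $s$ and $t$ act nilpotently on it. If $\Lambda=\Z$, then $W$ is torsion-free by construction.

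We consider the submodules
\[
M=R(u-v)+R(s-t)u,\qquad P=sM+R(s-t)u,\qquad Q=tM+R(s-t)v
\]
of $W$. Note that $(s-t)W\subseteq M$, so that $P,Q\subseteq M$.

\begin{lem}
\label{lem:relations}
We have $s^{n-1}P=0$ and $t^{n-1}Q=0$.
\end{lem}
\begin{proof}
From the definition of $f$ we see that
\[
\begin{aligned}
f\big(s^it^j(u-v)\big)\neq 0&\quad\text{only if } (i,j)=(n-1,n-1),\\
f\big(s^it^j(s-t)u\big)\neq 0&\quad\text{only if } (i,j)=(n-2,n-1),\\
f\big(s^it^j(s-t)v\big)\neq 0&\quad\text{only if } (i,j)=(n-1,n-2).
\end{aligned}
\]
The first two lines give $s^nM=t^nM=0$ in $W$. The last two give $s^{n-1}(s-t)u=0$ and $t^{n-1}(s-t)v=0$.
\end{proof}

\begin{thm}
\label{thm:examples}
Let $m\geq 2$.
\begin{enumerate}
\item[(a)] There is a torsion-free polycyclic group of derived length at most $3$, with a chain of length $m$ whose stability group $A$ has an element of infinite order in $\gamma_{2m-3}(A)$.
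\item[(b)] For every prime $p$ there is a finite $p$-group of derived length at most $3$, with a chain of length $m$ whose stability group has class at least $2m-3$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), let $\Lambda=\Z$ and $q=2$, and let $\langle x\rangle$, $\langle y\rangle$ and $\langle g\rangle$ be infinite cyclic groups. For (b), let $\Lambda=\F_p$ and $q=p$, let $x$ and $y$ have order $p^N\geq 2n-1$, and let $g$ have order $p$.

In both cases we can let $x$ and $y$ act on $W$ as $1+s$ and $1+t$. We form
\[
Y=W\rtimes(\langle x\rangle\times\langle y\rangle),\qquad z=x^{-1}y,\qquad T=M\rtimes\langle z\rangle.
\]
Every $R$-submodule of $W$ is normal in $Y$. The operator $z-1$ on $W$ equals $(1+s)^{-1}(t-s)$, so $z$ is central modulo $M$. Hence $T$ is normal in $Y$. Modulo $T$ we have $x\equiv y$ and $u\equiv v$.

The element $x$ commutes with $z$ and acts trivially on $M/P$. The element $u$ centralizes $M$, and $[u,z]\in P$. So $x$ and $u$ centralize $T/P$. They also centralize each factor $s^iP/s^{i+1}P$. In the same way, $y$ and $v$ centralize $T/Q$ and each factor $t^iQ/t^{i+1}Q$.

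Let $g$ act on the direct power $Y^q$ by permuting the factors cyclically. In $Y^q\rtimes\langle g\rangle$ we put
\[
G=T^q\rtimes\langle g\rangle,\qquad a=(x,y,\ldots,y),\qquad b=(u,v,\ldots,v).
\]
The series $G\geq T^q\geq M^q\geq 1$ has abelian factors. It shows that $G$ has derived length at most $3$, that $G$ is torsion-free and polycyclic in case (a), and that $G$ is a finite $p$-group in case (b).

Modulo $T^q$, each of $a$ and $b$ has equal coordinates and therefore commutes with $g$. Thus $a$ and $b$ normalize $G$ and centralize $G/T^q$. Define
\[
G_0=G,\qquad G_1=T^q,\qquad G_{i+2}=s^iP\times(t^iQ)^{q-1}\quad(0\leq i\leq n-1).
\]
By Lemma~\ref{lem:relations}, $G_m=G_{n+1}=1$. By the above, $\langle a,b\rangle$ stabilizes this chain when it acts by conjugation.

Finally consider the commutator
\[
c=[b,\underbrace{a,\ldots,a}_{2n-2}]=(s^{2n-2}u,\;t^{2n-2}v,\ldots,t^{2n-2}v),
\]
which has weight $2n-1=2m-3$. We have $f(s^{2n-2}u)=1$ and $f(t^{2n-2}v)=0$. If $c^k$ commutes with $g$, then its coordinates are equal, and applying $f$ gives $k=0$ in $\Lambda$. So $c$ induces a non-trivial automorphism of $G$, which has infinite order in case (a).
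\end{proof}

Combining Theorems~\ref{thm:exponent}, \ref{thm:solvable} and \ref{thm:examples}, we obtain the following answers to Problem~\ref{prob:Hall}.

\begin{cor}
\label{cor:answer}
Let $m\geq 2$. The largest class of the stability group of a chain of length $m$ is
\begin{enumerate}
\item[(a)] equal to $2m-3$, for chains in torsion-free groups;
\item[(b)] equal to $2m-3$, for chains in finite $p$-groups, whenever $p$ does not divide $e(m)$;
\item[(c)] between $2m-3$ and $(10d+2)(m-1)$, for chains in solvable groups of derived length at most $d$, whenever $d\geq 3$.
\end{enumerate}
\end{cor}

\begin{rmk}
\label{rmk:open}
For arbitrary groups our arguments do not lower the quadratic order of Hall's bound, because the derived length of the group $T$ in Lemma~\ref{lem:join} may grow with $m$. They do restrict the possible examples. Suppose that a chain of length $m$ in $G$ has a stability group of class at least $\varepsilon m^2$, where $\varepsilon>0$ is fixed and $m$ is large. Then $G$ has elements of some prime order dividing $e(m)$, and it has nilpotent subgroups of derived length at least $(\varepsilon m-2)/10$. If $G$ is finite, then $|G|$ is at least doubly exponential in $m$, by Corollary~\ref{cor:families}~(c).

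A statement such as Theorem~\ref{thm:exponent}~(a) need not point to a linear bound in general. For integral dimension subgroups, the quotients $D_n/\gamma_n$ have bounded exponent by Sjogren's theorem \cite{Sj}. Nevertheless Tursunbaev \cite{Tu} has recently shown that the dimension series of a nilpotent group can have length quadratic in its class.
\end{rmk}

\begin{thebibliography}{HMR}
\bibitem[Ba]{Ba} R. Baer, {\it Nilgruppen}, Math. Z. 62 (1955), 402--437.
\bibitem[CP]{CP} C. Casolo and O. Puglisi, {\it Hirsch--Plotkin radical of stability groups}, arXiv:1107.3955.
\bibitem[Ha]{Ha} P. Hall, {\it Some sufficient conditions for a group to be nilpotent}, Illinois J. Math. 2 (1958), 787--801.
\bibitem[Ha2]{Ha2} P. Hall, {\it The Edmonton notes on nilpotent groups}, edition by M. Pengitore, arXiv:2507.09745.
\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, {\it Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies 15, North-Holland, Amsterdam, 1975.
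\bibitem[Hu]{Hu} T. C. Hurley, {\it On the class of the stability group of a series of subgroups}, J. London Math. Soc. (2) 41 (1990), 33--41.
\bibitem[Ka]{Ka} L. Kaloujnine, {\it \"Uber gewisse Beziehungen zwischen einer Gruppe und ihren Automorphismen}, Bericht \"uber die Mathematiker-Tagung in Berlin, 1953, 164--172.
\bibitem[Kh]{Kh} E. I. Khukhro, {\it $p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Series 246, Cambridge University Press, 1998.
\bibitem[Mal]{Mal} A. I. Mal'cev, {\it Nilpotent torsion-free groups}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949), 201--212.
\bibitem[Ro]{Ro} D. J. S. Robinson, {\it A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, New York, 1996.
\bibitem[Sj]{Sj} J. A. Sjogren, {\it Dimension and lower central subgroups}, J. Pure Appl. Algebra 14 (1979), 175--194.
\bibitem[Tu]{Tu} A. Tursunbaev, {\it Plotkin's conjectures and the classification of dimension quotients}, arXiv:2612.21283.
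\bibitem[We]{We} B. A. F. Wehrfritz, {\it The central heights of stability groups of series in vector spaces}, Czechoslovak Math. J. 66 (2016), 213--222.
\bibitem[Za]{Za} H. Zassenhaus, {\it Beweis eines Satzes \"uber diskrete Gruppen}, Abh. Math. Sem. Univ. Hamburg 12 (1938), 289--312.
\end{thebibliography}

\end{document}
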